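# The trace formula for higher Artin stacks: convergence, $L$-functions and weights

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove the Grothendieck–Lefschetz trace formula for all Artin $n$-stacks of finite type over a finite field, with no condition on their homotopy groups. We first construct a category of convergent $\ell$-adic complexes on such stacks. It contains the bounded constructible complexes and is stable under direct images with compact support, and these direct images correspond to integration of trace functions for the homotopy cardinality.

The second part contains applications. The $L$-function of a convergent complex is meromorphic on $\mathbb C$. The weights of compactly supported cohomology decrease linearly with the degree, and we find the optimal rate for each $n$. Finally, we determine exactly which higher stacks satisfy Deligne's estimate on weights.

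## Introduction

The purpose of this paper is to count the rational points of higher Artin stacks by means of their $\ell$-adic cohomology.

### Reminders on the trace formula

For a scheme of finite type over $\mathbb F_q$, Grothendieck's formula expresses the number of rational points as the alternating trace of Frobenius on compactly supported cohomology. For an algebraic stack both sides change. A point $x$ is counted with multiplicity $1/|\mathrm{Aut}(x)|$, and the cohomology may be non-zero in infinitely many negative degrees. The trace is then an infinite series, whose convergence is part of the statement. In this form the formula is due to K. Behrend [Be1, Be2] and S. Sun [Su].

### The setting

An *Artin stack* will mean a higher geometric stack in the sense of [Si] and [TV, §2.1] which is locally of finite type over $\mathbb F_q$ and quasi-compact, and whose iterated diagonals are all quasi-compact. It is an *Artin $n$-stack* if it is $n$-truncated. At each geometric point $x$ it has homotopy groups $\pi_j(X,x)$, which are group schemes of finite type.

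B. Toën proved a trace formula for *special* Artin stacks, those whose $\pi_1$ is affine and whose higher $\pi_j$ are unipotent [To1, Prop. 3.22]. This hypothesis already excludes $K(\mathbb G_m,2)$, the stack of $\mathbb G_m$-gerbes. A formula for arbitrary Artin stacks is announced in the same place, with a reference to joint work of Toën, Vaquié and Vezzosi. To our knowledge no proof has appeared.

### The trace formula

Our main result is Thm. 1.5.1, which is a relative statement with coefficients. For constant coefficients it says that every Artin stack $X$ satisfies

$$\sum_{x\in\pi_0(X(\mathbb F_q))}\ \prod_{j\ge1}|\pi_j(X(\mathbb F_q),x)|^{(-1)^j}=\sum_{i\in\mathbb Z}(-1)^i\,\mathrm{Tr}\big(F\mid H^i_c(X_{\overline{\mathbb F}_q},\overline{\mathbb Q}_\ell)\big),$$

where the series converges absolutely for every identification of $\overline{\mathbb Q}_\ell$ with $\mathbb C$.

We stratify $X$ so that the Postnikov tower of each stratum consists of Artin stacks. Pushing forward along one stage of this tower can produce infinitely many cohomology sheaves, which have to be controlled simultaneously. The key step (Prop. 1.4.3) embeds them in tensor powers of a single sheaf and bounds their ranks and weights.

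### $L$-functions and weights

The zeta function of every Artin stack is a quotient of two entire functions of order zero (Cor. 2.1.1). For an Artin $n$-stack, $\dim H^i_c$ grows at most polynomially in $|i|$, and the weights of $H^i_c$ are at most $C+i/(2\lceil n/2\rceil)$ for a constant $C$ (Thm. 2.2.1). This rate is optimal.

Deligne's estimate, which bounds the weights of $H^i_c$ by $w+i$ for coefficients of weights at most $w$, holds exactly when $\pi_1$ is affine and the reduced identity components of the higher $\pi_j$ are unipotent (Thm. 2.2.2).

### Relations with other works

For $n=1$, the trace formula, the meromorphic continuation, the rate $1/2$, and Deligne's estimate for affine stabilizers are in [Su]. Our convergent complexes are modelled on those of [Be2, Su], and the idea of bounding Betti numbers uniformly by reduction modulo $\ell$ comes from these papers.

The stratification of higher stacks by gerbes and the way of counting their points are those of [To1]. The formula proved there concerns an Euler characteristic in a localized Grothendieck ring, rather than a convergent series.

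The computation in Prop. 1.4.1 is Borel's classical argument, as in [De1, §9.1]. We use the sheaf theory of Y. Liu and W. Zheng [LZ1, LZ2], which extends that of Y. Laszlo and M. Olsson to higher stacks.

### Notations and conventions

We put $k=\mathbb F_q$ and $k_m=\mathbb F_{q^m}$. We fix a prime $\ell\nmid q$ and an isomorphism of $E=\overline{\mathbb Q}_\ell$ with $\mathbb C$. Schemes are of finite type. Epimorphisms, truncations and homotopy sheaves of stacks refer to the fppf topology.

A *sheaf* is a constructible $E$-sheaf. Its cohomology is always taken after base change to $\bar k$, and $F$ denotes geometric Frobenius. An eigenvalue $\alpha$ of Frobenius at a $k_m$-point has *weight* $w(\alpha)$, defined by $|\alpha|=q^{mw(\alpha)/2}$.

A space $Z$ is *$\pi$-finite* if $\pi_0Z$ and all its homotopy groups are finite, and the latter vanish in large degrees. For a function $\varphi$ on $\pi_0Z$ we set

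$$\int_Z\varphi=\sum_{z\in\pi_0Z}\varphi(z)\prod_{j\ge1}|\pi_j(Z,z)|^{(-1)^j},\qquad |Z|=\int_Z1.$$

If a map $Z\to B$ has $\pi$-finite base and fibres, the long exact homotopy sequence shows that $Z$ is $\pi$-finite and gives the *Fubini formula* $\int_Z\varphi=\int_{b\in B}\int_{Z_b}\varphi$.

# Part 1. General theory

## 1.1. Preliminaries on stacks and sheaves

This section lists the results that we use without proof.

**Stacks.**

- **(A1)** Artin stacks are stable under finite limits, and each of them is $n$-truncated for some $n$ [TV, §1.3.3, §2.1.1]. Artin $0$-stacks are algebraic spaces, and Artin $1$-stacks are algebraic stacks in the usual sense.
- **(A2)** Smooth atlases and flat atlases define the same Artin stacks [To2]. Hence, by [TV, §1.3.3, §1.3.4], being relatively Artin is fppf local on the target. Moreover, if $X\to Y$ is a flat, relatively Artin epimorphism and $X$ is Artin, then $Y$ is Artin.

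**Sheaves** [LZ1, LZ2]. Each Artin stack $X$ has a category $D^-(X)$ of bounded above complexes with constructible cohomology sheaves $\mathcal H^i$.

- **(B1)** Pullbacks and tensor products are exact, and exactness can be tested at $\bar k$-points. Sheaves and their ordinary cohomology satisfy fppf descent, as they do on schemes.
- **(B2)** A morphism $f:X\to Y$ has a functor $f_!:D^-(X)\to D^-(Y)$, which is right $t$-exact up to a shift. It is compatible with composition and base change, and satisfies the projection formula.
- **(B3)** An open immersion $u$ with closed complement $v$ gives triangles $u_!u^*K\to K\to v_!v^*K$.
- **(B4)** If $f$ is smooth of relative dimension $d$, then $f_\sharp:=f_!(d)[2d]$ is left adjoint to $f^*$, compatibly with base change.

In the situation of (B4) we define the *homology sheaves* $\mathcal H_i(f)=\mathcal H^{-i}(f_\sharp E)$. Their stalks are dual to the cohomology groups of the fibres, and

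$$R^af_!E=\mathcal H_{2d-a}(f)(-d).\tag{1}$$

**Schemes.** Let $g:U\to T$ be a morphism of affine schemes and $\mathcal F$ a sheaf on $U$.

- **(C1)** The trace function of $g_!\mathcal F$ is the sum of the trace function of $\mathcal F$ along the fibres of $g$ [SGA, Rapport].
- **(C2)** An irreducible lisse sheaf on a smooth connected $k$-scheme is pure of some real weight ([La, §VII], completed in [De3, §1]).
- **(C3)** If $\mathcal F$ has weights at most $w$, then $R^ag_!\mathcal F$ has weights at most $w+a$ ([De2, §3.3], which applies to all sheaves by (C2)).

## 1.2. Elementary gerbes: Basic theory

We now describe the pieces from which every Artin stack is built.

Let $G$ be a flat group algebraic space of finite presentation over a scheme $S$, of constant fibre dimension $\delta$. Let $j\ge1$, and assume that $G$ is commutative if $j\ge2$. The epimorphism $S\to K(G,j)$ is locally on its target a projection with fibre $K(G,j-1)$. By (A2) and induction, $K(G,j)$ is therefore Artin, and $S\to K(G,j)$ is flat. Since smoothness descends along flat covers of the source, $K(G,j)$ is smooth over $S$. Its relative dimension is $(-1)^j\delta$.

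**Definition 1.2.1.** A morphism of Artin stacks $h:X\to Y$ is an *elementary gerbe of level $j$* if, fppf locally on $Y$, it is of the form $K(G,j)\to S$ as above, for a fixed $\delta$. When $j=1$ we also require the fibres of $G$ to be connected.

**Proposition 1.2.2.** *Let $X$ be a non-empty reduced Artin $n$-stack, with $n\ge1$. There exist a non-empty open substack $X_n\subset X$, a finite group $\Gamma$ acting on an affine scheme $U$, and morphisms*

$$X_n\to X_{n-1}\to\dots\to X_1\to X_0=[U/\Gamma]$$

*such that $X_j\to X_{j-1}$ is an elementary gerbe of level $j$. At the image of a geometric point $x$ of $X_n$, its group is $\pi_j(X,x)$ for $j\ge2$, and is the identity component of $\pi_1(X,x)$ for $j=1$.*

*Proof.* The evaluation morphism $I=X^{S^n}\to X$ is relatively Artin and $0$-truncated. By (A1) it is a relative group algebraic space of finite presentation, with fibres $\pi_n(X,x)$. After shrinking $X$, it is flat of constant fibre dimension.

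Suppose first that $n=1$. After shrinking again, the identity components of the fibres form an open and closed subgroup $I^0\subset I$. Rigidification along $I^0$ [AOV, Thm. A.1] is an elementary gerbe $X\to D$ of level $1$. The stack $D$ is reduced and has étale stabilizers, so it is Deligne–Mumford. It therefore has a non-empty open substack $[U/\Gamma]$ with $U$ affine [LM, §6.1].

Suppose now that $n\ge2$, and let $Y=\tau_{\le n-1}X$. The epimorphism $X\to Y$ has local sections. Over the domain $S$ of a section $x$, it is pointed and its only non-trivial homotopy sheaf is $G=x^*I$, in degree $n$. It is thus $K(G,n)\to S$. By (A2), the morphism $X\to Y$ is relatively Artin and smooth, and $Y$ is a reduced Artin $(n-1)$-stack. We apply induction to $Y$ and pull back the resulting open substack. $\square$

**Lemma 1.2.3.** *Let $Z\to\mathrm{Spec}\,k_m$ be an elementary gerbe of level $j$. Then $Z\simeq K(G,j)$ for a group scheme $G$ over $k_m$. The space $Z(k_m)$ is $\pi$-finite, and*

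$$|Z(k_m)|=|G^0(k_m)|^{(-1)^j}.$$

*Proof.* We may assume $m=1$.

Let $j=1$. For some $r$ there exist $z\in Z(k_r)$ and an isomorphism over $k_r$ from the Frobenius conjugate of $z$ to $z$. Its $r$-fold iterate lies in the finite group $\mathrm{Aut}(z)$, and so has finite order $e$. Over $k_{re}$ the isomorphism is then a Galois descent datum. Thus $Z$ has a $k$-point and $Z\simeq BG$. By Lang's theorem all $G$-torsors over $k$ are trivial, which gives the formula.

Let $j\ge2$. The gerbe is banded by a commutative $k$-group $G$, and is classified by an element of $H^{j+1}(k,G)$ [Lu, §7.2.2]. As $k$ is perfect, $H^i(k,G)$ is the Galois cohomology of the torsion group $G(\bar k)$. It vanishes for $i\ge2$, so $Z\simeq K(G,j)$.

The space $Z(k)$ is connected, and its only possibly non-trivial homotopy groups are $\pi_j=G(k)$ and $\pi_{j-1}=H^1(k,G)$. Put $Q=G/G^0$. Lang's theorem gives $|G(k)|=|G^0(k)|\,|Q(k)|$ and $H^1(k,G)=H^1(k,Q)$. Finally $|H^1(k,Q)|=|Q(k)|$, since $Q$ is finite. $\square$

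## 1.3. Convergent complexes

An unbounded complex has infinitely many cohomology sheaves. We impose one condition on their ramification and one on their weights.

**Definition 1.3.1.** Let $X$ be an Artin stack.

1. A *frame* of $X$ is a surjective morphism $\sigma:S\to X$, where $S$ is a smooth affine $k$-scheme. A sheaf $\mathcal F$ is *adapted* to $\sigma$ if $\sigma^*\mathcal F$ is lisse and its monodromy group on each component of $S_{\bar k}$ is pro-$\ell$.
2. For a sheaf $\mathcal F$ and a real number $s\ge0$, we set
$$\|\mathcal F\|_s=\sup_{m,\ x\in X(k_m)}\ \sum_\alpha q^{s\,w(\alpha)},$$
where $\alpha$ runs through the eigenvalues of Frobenius on $\mathcal F_x$, with multiplicities.
3. A complex $K\in D^-(X)$ is *convergent* if all the $\mathcal H^iK$ are adapted to a single frame, and $\sum_i\|\mathcal H^iK\|_s<\infty$ for every $s>0$.

The sheaves adapted to a given frame are stable under kernels, cokernels, extensions and tensor products. For extensions, we use that a compact unipotent $\ell$-adic group is pro-$\ell$.

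Every Artin stack has a frame, obtained by stratifying an atlas. Applying this to fibre products, we see that any two frames have a common refinement, and that frames can be pulled back after refinement.

Every sheaf is adapted to some frame. Indeed, it is lisse on the strata of a suitable stratification of an atlas. On each stratum it suffices to trivialize the reduction of a lattice by a finite étale cover.

The quantity $\|\mathcal F\|_s$ is subadditive in extensions and submultiplicative in tensor products. It does not increase under subquotients or pullbacks, and is unchanged by surjective pullbacks. It is finite, by (C2) applied on a frame. Note that $\|\mathcal F\|_0$ is the maximal rank of $\mathcal F$.

It follows that convergent complexes form a triangulated subcategory of $D^-(X)$ containing the bounded complexes, and that they are stable under pullbacks and tensor products. A convergent complex has an absolutely convergent *trace function*

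$$t_K(x)=\sum_i(-1)^i\,\mathrm{Tr}(F_x\mid(\mathcal H^iK)_x),\qquad x\in X(k_m),$$

which is additive in triangles.

**Lemma 1.3.2.** *Let $f:X\to Y$ be a morphism and $K\in D^-(X)$. Assume that the sheaves $\mathcal E^{a,b}=R^af_!\mathcal H^bK$ are adapted to a single frame, and that $\sum_{a,b}\|\mathcal E^{a,b}\|_s<\infty$ for every $s>0$. Then $f_!K$ is convergent and*

$$t_{f_!K}=\sum_{a,b}(-1)^{a+b}\,t_{\mathcal E^{a,b}}.$$

*Proof.* By (B2), both indices in the spectral sequence $\mathcal E^{a,b}\Rightarrow R^{a+b}f_!K$ are bounded above. Each $R^if_!K$ thus has a finite filtration by adapted subquotients of the $\mathcal E^{a,i-a}$. This proves convergence.

At a point $y$, the summability hypothesis implies that each eigenvalue $\alpha$ occurs with finite total multiplicity in the stalks $\mathcal E^{a,b}_y$. Its alternating multiplicity is therefore the same in the abutment. We multiply by $\alpha$ and sum over $\alpha$, which is allowed by absolute convergence. $\square$

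**Proposition 1.3.3.** *Let $g:U\to T$ be a morphism of affine schemes and $\sigma$ a frame of $U$. There exist a frame $\tau$ of $T$ and a constant $C$ with the following property. For every sheaf $\mathcal F$ adapted to $\sigma$, the sheaves $R^ag_!\mathcal F$ are adapted to $\tau$, and*

$$\|R^ag_!\mathcal F\|_s\le C\,q^{as}\,\|\mathcal F\|_s\qquad(s\ge0).$$

*Proof.* By (B3) and noetherian induction, we may replace $U$ by any non-empty affine open subscheme of $U_{\rm red}$. Spreading out a closed point of a generic fibre of $\sigma$, we then obtain a finite surjection $p:U'\to U$ which factors through $\sigma$, with $U'$ smooth and connected. We can arrange that $p$ is a universal homeomorphism followed by an étale cover. Then $\mathcal F$ is a direct summand of $p_!p^*\mathcal F$.

We may therefore assume that $U$ is smooth and connected and that $\sigma$ is the identity. By (C2), $\|\cdot\|_s$ is additive along a Jordan–Hölder series of $\mathcal F$. So we may also assume that $\mathcal F$ is pure, of weight $w$ and rank $\rho$.

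Choose a lattice $\Lambda$ in $\mathcal F$ over the integers of a finite extension of $\mathbb Q_\ell$, with uniformizer $\varpi$. A pro-$\ell$ group acts unipotently in characteristic $\ell$. Hence, on $U_{\bar k}$, the sheaf $\Lambda/\varpi$ is a successive extension of $\rho$ constant sheaves of rank one. For $t\in T(\bar k)$ this gives

$$\dim H^a_c(U_t,\mathcal F)\le\dim H^a_c(U_t,\Lambda/\varpi)\le\rho\,\dim H^a_c(U_t,\mathbb F_\ell)\le C\rho,$$

where $C$ depends only on $g$. With (C3) we obtain the required inequality.

Finally, choose a frame $\tau$ on which the finitely many non-zero sheaves $R^ag_!\mathbb F_\ell$ become constant. Over $\bar k$, the long exact sequences show that each $\tau^*R^ag_!(\Lambda/\varpi^r)$ is locally constant, with monodromy an $\ell$-group. Passing to the limit over $r$, we see that $R^ag_!\mathcal F$ is adapted to $\tau$. $\square$

## 1.4. Elementary gerbes: Cohomology

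We compute the cohomology of an elementary gerbe, first over a field and then in families.

Let $G$ be a $k$-group scheme of dimension $\delta$. By the theorem of Hopf and Samelson, $H^*(G^0,E)$ is the exterior algebra on its primitive part $P$, which lies in odd degrees. By (C1) and Poincaré duality,

$$|G^0(k)|=q^\delta\det(1-F^{-1}\mid P).\tag{2}$$

Up to isogeny and extension by a connected unipotent group, $G^0_{\rm red}$ is the product of a semisimple group and a semi-abelian variety. This gives the following standard description (see [De1, §9.1] and [Su]).

- The abelian part contributes classes to $P$ of degree $1$ and weight $1$. These are absent exactly when $G$ is affine.
- All other classes have degree $2r-1$ and weight $2r$, for various $r\ge1$.
- If $G$ is commutative, then $P=H^1(G^0,E)$, and $P=0$ exactly when $G^0_{\rm red}$ is unipotent.

Both $\dim P$ and the degrees occurring in $P$ are at most $2\delta$.

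**Proposition 1.4.1.** *Assume that $G$ is connected if $j=1$, and commutative if $j\ge2$. Then $H^*(K(G,j),E)$ is a free graded commutative algebra. Its space of indecomposables is $P[-j]$, compatibly with Frobenius.*

*Proof.* Put $\mathcal G=K(G,j-1)$. Descent along the base point of $K(G,j)$ gives a multiplicative, Frobenius equivariant spectral sequence

$$E_1^{a,b}=H^b(\mathcal G^a,E)\Longrightarrow H^{a+b}(K(G,j),E).$$

By the Künneth formula, $E_1$ is the cobar complex of $H^*(\mathcal G,E)$. Suppose that this Hopf algebra is freely generated by a space $Q$ of primitive elements. Then $E_2$ is the free graded commutative algebra on $E_2^{1,*}=Q$, and it suffices to prove degeneration.

For $j=1$ we have $Q=P$. The term $E_2$ lies in even total degrees, so the spectral sequence degenerates.

The result for $j=1$ also holds when $G$ is commutative and disconnected. Indeed, $BG^0\to BG$ is geometrically a finite Galois cover. Its group acts on $H^*(BG^0,E)$ through conjugation on $G^0$, hence trivially.

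For $j\ge2$, induction shows that $H^*(\mathcal G,E)$ is free on its part of degree $j$. This part is isomorphic to $P$, and is primitive for degree reasons. So $E_2^{a,b}$ vanishes unless $b=aj$, and the spectral sequence again degenerates. $\square$

**Corollary 1.4.2.** *Under the same assumptions, put $Z=K(G,j)$.*

1. *We have $\dim H^i(Z,E)\le(i+1)^{2\delta}$. If $j$ is even, then $H^i(Z,E)=0$ for $i>2\delta(j+1)$.*
2. *The weights of $H^i(Z,E)$ are at least $i/(j+1)$. They are at least $2i/(j+1)$ if $G$ is affine.*
3. *We have $\sum_i(-1)^i\,\mathrm{Tr}(F\mid H^i_c(Z,E))=|Z(k)|$.*

*Proof.* Statements (1) and (2) follow from the description of the generators. These have even degree if $j$ is odd, and odd degree if $j$ is even. Since $\dim Z=(-1)^j\delta$, formula (1) shows that the series in (3) converges absolutely to

$$\big(q^\delta\det(1-F^{-1}\mid P)\big)^{(-1)^j}.$$

We conclude by formula (2) and Lem. 1.2.3. $\square$

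**Proposition 1.4.3.** *Let $h:X\to Y$ be an elementary gerbe of level $j$.*

1. *Every sheaf on $X$ is of the form $h^*\mathcal G$, for a sheaf $\mathcal G$ on $Y$.*
2. *The complex $h_!E$ is convergent, and $t_{h_!E}(y)=|X_y(k_m)|$ for all $y\in Y(k_m)$.*

*Proof.* (1) We show that the adjunction morphism $\mathcal F\to h^*\mathcal H^0(h_\sharp\mathcal F)$ is an isomorphism. By base change we may assume that $X=K(G,j)$ over $\bar k$. By descent, $\mathcal F$ is then given by a vector space $V$ and an automorphism of the constant sheaf $V$ on $K(G,j-1)$ which is the identity at the base point. Since $K(G,j-1)$ is connected, this automorphism is the identity. So $\mathcal F$ is constant, and the claim follows because $X$ is connected.

(2) Write $\mathcal H_i=\mathcal H_i(h)$. Base change and Cor. 1.4.2 give the trace function, as well as the bound

$$\|\mathcal H_i\|_s\le(i+1)^{2\delta}\,q^{-si/(j+1)}.$$

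This is summable for every $s>0$. It remains to find a single frame for all the $\mathcal H_i$.

Put $e=2\delta+j$ and $\mathcal A=\bigoplus_{a\le e}\mathcal H_a$. The $i$-th tensor power of the unit $E\to h^*h_\sharp E$ is adjoint to a morphism $h_\sharp E\to(h_\sharp E)^{\otimes i}$. On each geometric fibre this morphism is dual to the $i$-fold cup product. Taking cohomology sheaves and projecting, we obtain for $i\ge1$ a morphism

$$\mathcal H_i\longrightarrow\mathcal A^{\otimes i}.$$

It is injective, because the cohomology of each fibre is generated in degrees at most $e$.

Choose a frame $\sigma:S\to Y$ to which $\mathcal A$ is adapted. The cohomology of each fibre is a *free* algebra generated in degrees at most $e$, so its Betti numbers in degrees at most $e$ determine all the others. Hence every $\sigma^*\mathcal H_i$ has constant rank on each component of $S$. A subsheaf of constant rank of a lisse sheaf is lisse, since its specialization maps are injective and therefore bijective. Thus $\sigma^*\mathcal H_i$ is a lisse subsheaf of $\sigma^*\mathcal A^{\otimes i}$, and $\mathcal H_i$ is adapted to $\sigma$. $\square$

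## 1.5. The trace formula

We can now prove the main result.

**Theorem 1.5.1.** *Let $f:X\to Y$ be a morphism of Artin stacks over $k$, and let $K$ be a convergent complex on $X$.*

1. *For every $y\in Y(k_m)$, the space $X_y(k_m)$ is $\pi$-finite.*
2. *The complex $f_!K$ is convergent.*
3. *For every $y\in Y(k_m)$,*
$$t_{f_!K}(y)=\int_{X_y(k_m)}t_K.$$

*Proof.* Call $f$ *good* if the three statements hold for all $K$. We start with three reductions.

- By the Fubini formula, good morphisms are stable under composition.
- By (B3), $f$ is good if its restrictions to an open substack and to the reduced complement are good.
- The morphism $f$ is good if all its base changes to affine schemes are good. Indeed, convergence can be tested on an atlas of $Y$, while (1) and (3) can be tested after base change along $y$.

Next we treat three kinds of morphisms.

*(a) Morphisms of affine schemes.* Only finitely many functors $R^af_!$ are non-zero on sheaves. By Prop. 1.3.3, the hypotheses of Lem. 1.3.2 hold. The formula follows by applying (C1) to each $\mathcal H^bK$ and summing over $b$. By the third reduction, all affine morphisms of Artin stacks are good.

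*(b) Projections $T\times B\Gamma\to T$, with $\Gamma$ a finite group.* A sheaf on the source is a sheaf on $T$ with an action of $\Gamma$, and $f_!$ takes coinvariants. Thus $\mathcal H^if_!K$ is a direct summand of the pullback of $\mathcal H^iK$ to $T$, and $f_!K$ is convergent. The groupoid $B\Gamma(k_m)$ is the quotient of $\Gamma$ by conjugation. The formula therefore reduces to the identity

$$\mathrm{Tr}(F\mid V_\Gamma)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\mathrm{Tr}(\gamma F\mid V).$$

*(c) Elementary gerbes.* Statement (1) is Lem. 1.2.3. By Prop. 1.4.3 (1) we can write $\mathcal H^bK=f^*\mathcal G^b$. Since $f$ is surjective, the $\mathcal G^b$ are adapted to a single frame, and $\|\mathcal G^b\|_s=\|\mathcal H^bK\|_s$. The projection formula gives

$$R^af_!\mathcal H^bK=\mathcal G^b\otimes R^af_!E.\tag{3}$$

By Prop. 1.4.3 (2), the hypotheses of Lem. 1.3.2 hold, and

$$t_{f_!K}(y)=|X_y(k_m)|\cdot\sum_b(-1)^b\,t_{\mathcal G^b}(y).$$

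The last sum is the constant value of $t_K$ on $X_y(k_m)$. So $f$ is good.

Now let $f$ be arbitrary. We may assume that $Y=T$ is an affine scheme. By noetherian induction, we may replace $X$ by the open substack $X_n\subset X_{\rm red}$ of Prop. 1.2.2. Elementary gerbes induce isomorphisms on the sheaves $\pi_0$, so $f$ factors through $X_0$. It is therefore the composite

$$X_n\to\dots\to X_1\to[U/\Gamma]\to T\times B\Gamma\to T.\tag{4}$$

The first $n$ arrows are elementary gerbes, the next is affine, and the last is of kind (b). Hence $f$ is good. $\square$

**Corollary 1.5.2.** *Let $X$ be an Artin stack and $K$ a convergent complex on $X$, for instance a bounded one. Then $X(k_m)$ is $\pi$-finite and*

$$\int_{X(k_m)}t_K=\sum_i(-1)^i\,\mathrm{Tr}(F^m\mid H^i_c(X,K)).$$

*The eigenvalues $\alpha$ of $F$ on $\bigoplus_iH^i_c(X,K)$ satisfy $\sum_\alpha|\alpha|^s<\infty$ for every $s>0$.*

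*Proof.* Take $Y=\mathrm{Spec}\,k$ in Thm. 1.5.1. $\square$

**Remark 1.5.3.** Points over fields and $\ell$-adic sheaves do not depend on derived structure. The theorem thus applies to any derived Artin stack whose truncation is an Artin stack in our sense.

# Part 2. Applications

## 2.1. $L$-functions

For a convergent complex $K$ on an Artin stack $X$, we define

$$L(X,K,t)=\exp\Big(\sum_{m\ge1}\frac{t^m}{m}\int_{X(k_m)}t_K\Big).$$

The *zeta function* of $X$ is $Z(X,t)=L(X,E,t)$. It has rational coefficients and does not depend on $\ell$.

**Corollary 2.1.1.** *We have*

$$L(X,K,t)=\frac{\prod_{i\text{ odd}}\det(1-tF\mid H^i_c(X,K))}{\prod_{i\text{ even}}\det(1-tF\mid H^i_c(X,K))},$$

*and both products are entire functions of order zero. In particular, $L(X,K,t)$ extends meromorphically to $\mathbb C$.*

*Proof.* For $0<s\le1$ and $x\ge0$ we have $\log(1+x)\le x^s/s$. By Cor. 1.5.2, each product $\prod(1-\alpha t)$ therefore converges locally uniformly, and is bounded in absolute value by $\exp(C_s|t|^s)$. For small $t$, the equality follows by taking logarithms and applying Cor. 1.5.2 for every $m$. $\square$

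## 2.2. Weights

Following the factorization (4) once more gives quantitative information.

**Theorem 2.2.1.** *Let $X$ be an Artin $n$-stack with $n\ge1$, put $r=\lceil n/2\rceil$, and let $K$ be a bounded constructible complex on $X$. There exist constants $C$ and $N$ such that, for all $i$:*

1. *$\dim H^i_c(X,K)\le C(1+|i|)^N$;*
2. *the weights of $H^i_c(X,K)$ are at most $C+i/(2r)$;*
3. *if all the groups $\pi_j(X,x)$ are affine, these weights are at most $C+i/r$.*

*Proof.* Put $\lambda=1/(2r)$, or $\lambda=1/r$ in the affine case. Call a convergent complex $M$ *controlled* if the rank of $\mathcal H^iM$ is bounded by a polynomial in $|i|$, and its weights are at most $\lambda i$ plus a constant. Bounded complexes are controlled, and controlled complexes are stable under cones and pullbacks. It is therefore enough to show that direct image along each arrow of (4), with $T=\mathrm{Spec}\,k$, preserves them.

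For the last arrow this is clear from step (b) above. For the affine arrow it follows from Prop. 1.3.3 with $s=0$ and from (C3).

Let $h$ be one of the elementary gerbes, of level $j\le n$ and relative dimension $d$. By Cor. 1.4.2, the rank of $\mathcal H_c(h)$ is polynomially bounded, and its weights are at most $-\lambda c$ plus a constant. For odd $j$ this uses $j+1\le2r$. For even $j$ it holds because only finitely many $\mathcal H_c(h)$ are non-zero.

Write $\mathcal H^bM=h^*\mathcal G^b$. By (1) and (3), the sheaf $R^ih_!M$ is filtered by subquotients of

$$\mathcal G^b\otimes\mathcal H_c(h)(-d),\qquad b-c+2d=i.$$

Here $c\ge0$ and $b$ is bounded above. So the number of terms, $|b|$ and $c$ are all $O(1+|i|)$. Each term has weights at most $\lambda(b-c)$ plus a constant. Hence $h_!M$ is controlled. $\square$

**Theorem 2.2.2.** *For an Artin stack $X$, the following conditions are equivalent.*

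1. *For every $x\in X(\bar k)$, the group $\pi_1(X,x)$ is affine, and $\pi_j(X,x)^0_{\rm red}$ is unipotent for all $j\ge2$.*
2. *For every $w$ and every sheaf $\mathcal F$ of weights at most $w$, the weights of $H^i_c(X,\mathcal F)$ are at most $w+i$ for all $i$.*

*Proof.* Assume (1). Consider the complexes $M$ such that $\mathcal H^iM$ has weights at most $w+i$ for all $i$. They are stable under extensions. By (C3) and step (b), they are preserved by direct image along the last two arrows of (4).

Let $h$ be one of the elementary gerbes in (4). If its level is at least $2$, then $P=0$ for every fibre, so $\mathcal H_c(h)=0$ for $c>0$. If its level is $1$, then $\mathcal H_c(h)$ has weights at most $-c$ by Cor. 1.4.2. In both cases $R^ah_!E$ has weights at most $a$. By formula (3), $h_!$ preserves our class of complexes. This proves (2).

Assume now that (1) fails at a point $x$. Choose a stratum $X_n$ containing $x$, with a tower as in Prop. 1.2.2. Let $u$ be a closed point of $U$ over the image of $x$, and put $Z_j=X_j\times_{X_0}\mathrm{Spec}\,k(u)$.

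The morphism $\rho:Z_n\to X$ is a finite morphism followed by an immersion. Thus $\mathcal F=\rho_!E$ is a sheaf of weight $0$, and $H^*_c(X,\mathcal F)=H^*_c(Z_n,E)$. We regard $Z_n$ as a smooth stack over $k(u)$, which does not change the weights. By formula (1), it suffices to find a homology group $H_i(Z_n)$ having a weight greater than $-i$.

By Lem. 1.2.3 the stack $Z_n$ has a rational point. Let $K(G_j,j)$ be the fibre of $Z_j\to Z_{j-1}$ over its image. By Prop. 1.4.3 (1), every sheaf on $Z_{j-1}$ comes from $\mathrm{Spec}\,k(u)$. We therefore have Frobenius equivariant spectral sequences

$$E^2_{a,b}=H_a(Z_{j-1})\otimes H_b(K(G_j,j))\Longrightarrow H_{a+b}(Z_j).$$

Put $\nu=1$ if some $G_j$ is not affine, and $\nu=2$ otherwise. By Prop. 1.4.1, the homology of $K(G_j,j)$ in positive degrees has weights at most $-\nu$. Its part $M_j$ of weight exactly $-\nu$ lies in degree $j+1$.

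We claim that the homology of $Z_j$ in positive degrees has weights at most $-\nu$, and that its part of weight $-\nu$ is $M_1\oplus\dots\oplus M_j$. Assume this for $j-1$. The bound on weights for $Z_j$ is then immediate, and the part of weight $-\nu$ of $E^2$ lies on the two axes. Its only possible differential goes from $H_{j+2}(Z_{j-1})$ to $M_j$. This differential is zero, because weight $-\nu$ occurs in $H_*(Z_{j-1})$ only in degrees at most $j$. The claim follows.

If $\nu=1$, some $M_j$ is non-zero. If $\nu=2$, the failure of (1) means that some $G_j$ with $j\ge2$ contains a non-trivial torus, so $M_j\ne0$ for this $j$. In both cases $H_{j+1}(Z_n)$ has the weight $-\nu>-(j+1)$. Hence (2) fails. $\square$

## 2.3. Some examples

**Example 2.3.1.** Let $X=K(\mathbb G_m,2)$. Its non-zero compactly supported cohomology groups are $H^2_c=E(-1)$ and $H^{-1}_c=E$. The alternating trace is $q-1=|X(k)|$, and

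$$Z(X,t)=\frac{1-t}{1-qt}.$$

The group $H^{-1}_c$ has weight $0$. So Deligne's estimate can fail for a $2$-stack all of whose homotopy groups are affine, which does not happen for $1$-stacks.

**Example 2.3.2.** Let $A$ be an elliptic curve and $X=K(A,2r-1)$. This is an Artin $n$-stack for both $n=2r-1$ and $n=2r$. Its non-zero compactly supported cohomology groups are

$$H_c^{-2-2ra}(X,E)=\mathrm{Sym}^a\big(H^1(A,E)^\vee\big)(1),\qquad a\ge0,$$

and they have weight $-2-a$. Replacing $A$ by $\mathbb G_m$ gives the weight $-2-2a$ in the same degrees. The rates $1/(2r)$ and $1/r$ of Thm. 2.2.1 are therefore optimal for every $n$.

If $\alpha$ and $\beta$ are the eigenvalues of Frobenius on $H^1(A,E)$, then

$$Z(X,t)=\prod_{a,b\ge1}(1-\alpha^{-a}\beta^{-b}t)^{-1}.$$

This function has infinitely many poles, so Cor. 2.1.1 cannot be strengthened to rationality.
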